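\documentclass[sn-mathphys-num]{sn-jnl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage[title]{appendix}
\usepackage{enumitem}

\theoremstyle{thmstyleone}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{thmstyletwo}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Talbot Fractals along Oblique Lines]{The Dimension of Talbot Fractals\\ along Oblique Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A periodic dispersive wave that starts with a jump is fractal along oblique lines in space-time. Its dimension on a typical line was known only to lie between $7/4$ and $15/8$ for the Schr\"odinger equation, and between $11/6$ and $23/12$ for the Airy equation. We show that the lower values are the true ones. For data of bounded variation with a jump, in every oblique direction, the box dimension of the Schr\"odinger wave and of its density is $7/4$ on all but countably many lines, and that of the Airy wave is $11/6$ on almost every line. The same values hold for the cubic Schr\"odinger and Korteweg--de Vries equations. The method also determines the dimension at fixed time. It is $3/2$ at almost every time for every dispersion relation of order greater than one, including all nonlinear polynomials, and $5/4$ for gravity water waves. The proofs count collisions between frequencies and use no sharp uniform bound for Weyl sums.}

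\keywords{Talbot Effect, Oblique Lines, Box Dimension, Schr\"odinger Equation, Airy Equation, Weyl Sums, Wiener's Theorem}

\maketitle

\section{Introduction}\label{sec:intro}

A step function evolving under the periodic Schr\"odinger equation returns to a step function at rational times and is continuous at all others~\cite{berryklein,oskolkov92}. Berry~\cite{berry} argued that the resulting pattern, the Talbot carpet, is fractal, with a dimension that depends on how it is cut: $3/2$ at fixed time, $7/4$ at fixed position, and $5/4$ on certain special diagonals. The fixed-time value was proved by Rodnianski~\cite{rodnianski} for the wave. For the density it was proved by Chousionis, Erdo\u{g}an, and Tzirakis~\cite{cet} for rational steps, and by Ataei~\cite{ataei} for all data of bounded variation with a jump.

Oblique cuts have been harder. For step data and almost every line of a given rational slope, Erdo\u{g}an and Shakan~\cite{es} placed the upper box dimension in $[7/4,19/10]$ for the Schr\"odinger equation and in $[11/6,53/27]$ for the Airy equation. The value $7/4$ was known only for special lines and data adapted to them, through an estimate of Oskolkov~\cite{oskolkov06}. The lower bounds would be sharp if Weyl sums of length $N$ were of size $N^{1/2+\eps}$ uniformly along a typical line. Brandes, Parsell, Poulias, Shakan, and Vaughan~\cite{bppsv} showed that this is false: the correct exponent is $3/4$. Their theorem lowers the upper bounds to $15/8$ and $23/12$, the best we know of, and it rules out reaching the lower bounds by uniform estimates.

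We determine both dimensions. For any datum of bounded variation with a jump and any oblique direction, rational or not, the dimension is $7/4$ for the Schr\"odinger equation on all lines outside an explicit countable family, and $11/6$ for the Airy equation on almost every line. Lower and upper box dimensions agree on every segment, and the density has the same dimension as the wave. These are cases of the formula $2-1/(2\alpha)$, which we prove for all dispersion relations of order $1<\alpha<3$ and for almost every polynomial of any degree $\alpha\ge2$. The two values persist for the cubic Schr\"odinger and Korteweg--de Vries equations.

Our starting point is the mechanism of Ataei's strong law for the critical Sobolev mass~\cite{ataei}. An average over a parameter in which the frequencies do not collide is a sum of positive terms, Wiener's theorem evaluates that sum, and the scarcity of the remaining collisions makes the mean typical. Ataei averages over time. We average over the position of a line, and obtain a strong law for the energy of the increments along it. Counting collisions among four, six, and ten frequencies then shows that the large values found in~\cite{bppsv} are too rare to affect a box count. The passage from moments to box counts adapts the large sieve argument of Chamizo and C\'ordoba~\cite{cc}, see also~\cite{cu}, devised for series with faster decay. The interpolation between $L^1$ and $L^4$ in our lower bound is taken from~\cite{cc,es}.

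The same argument applies at fixed time, where Chen and Olver~\cite{chenolver} observed numerically that fractality is governed by the order of the dispersion. For polynomials of high degree the known upper bounds for the dimension approach $2$~\cite{cet,es}. For the dispersion $|n|^{3/2}$ the known range is $[11/8,13/8]$, and for order one half, that of gravity waves, it is $[5/4,7/4]$~\cite{es}. We show that the dimension is $3/2$ at almost every time for every order $\alpha>1$, and $1+\alpha/2$ at every nonzero time for $\alpha<1$.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:energy} develops the strong law and the oscillation estimates and applies them at fixed time. Section~\ref{sec:oblique} treats oblique lines, and Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

Write $e(z)=e^{2\pi iz}$, $\T=\R/\Z$, $\langle n\rangle=1+|n|$, and $\|z\|$ for the distance from $z\in\R$ to $\Z$. The numbers $N$, $M$, and $1/\delta$ are powers of two. Estimates containing $\eps$ hold for every small $\eps>0$. Implied constants may depend on $\eps$, the datum, the dispersion, and the lines and intervals under discussion, but never on the scales.

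The datum $g:\T\to\mathbb{C}$ is always of bounded variation with at least one jump. If its jumps are $J_j$, then integration by parts and Wiener's theorem~\cite{zygmund} give
\begin{equation}\label{eq:wiener}
|\hat g(n)|\lesssim\langle n\rangle^{-1},\qquad
\lim_{L\to\infty}\frac1{2L}\sum_{L\le|n|<2L}|2\pi n\,\hat g(n)|^2=\sum_j|J_j|^2>0 .
\end{equation}
A \emph{dispersion relation of order} $\alpha>0$, $\alpha\ne1$, is a function $\omega:\R\to\R$ that is even, odd, or a polynomial, and that for large $|\xi|$ is $C^3$ with
\[
|\omega'(\xi)|\asymp|\xi|^{\alpha-1},\qquad
|\omega''(\xi)|\asymp|\xi|^{\alpha-2},\qquad
|\omega'''(\xi)|\lesssim|\xi|^{\alpha-3}.
\]
Examples are real polynomials of degree $\alpha\ge2$, the powers $|\xi|^\alpha$, the Boussinesq relation $\sqrt{\xi^2+\xi^4}$, the gravity--capillary relation $\sqrt{(\xi+\xi^3)\tanh\xi}$, and the gravity relation $\sqrt{\xi\tanh\xi}$. The evolution of $g$ is
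\[
u(x,t)=\sum_n\hat g(n)\,e\big(nx+t\omega(n)\big).
\]
For $\alpha>1$, call $k\in\Z$ \emph{resonant} if $\omega(\xi)+\omega(k-\xi)$ is constant in $\xi$. Even relations and polynomials of even degree have no resonant integer. Odd relations have only $k=0$. A polynomial has at most one, since two would force it to be linear.

A \emph{horizontal slice} is $F(s)=u(s,y)$. An \emph{oblique slice} of velocity $v\in\R$, considered only for $\alpha>1$, is $F(s)=u(y+vs,s)$. The lines $t=c-rx$ of~\cite{es,bppsv} have $v=-1/r$. Both kinds have the form
\begin{equation}\label{eq:slice}
F(s)=\sum_n\hat g(n)\,e(\lambda_ns+\mu_ny),
\end{equation}
with $|\lambda_n|\asymp|n|^\beta$ for large $|n|$, where
\[
(\lambda_n,\mu_n,\beta)=
\begin{cases}
(n,\ \omega(n),\ 1)&\text{on horizontal slices},\\
(vn+\omega(n),\ n,\ \alpha)&\text{on oblique slices}.
\end{cases}
\]
A unit interval contains $\lambda_n$ for $O(1)$ values of $n$, so~\eqref{eq:slice} converges in $L^2_{\mathrm{loc}}$ for every $y$. We use the continuous representative when there is one. Let $F_0$ be the term $n=0$ and $F_N$ the block $N\le|n|<2N$, and put
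\[
H=\frac1{2\beta},\qquad K=\delta^{-1/\beta},\qquad
D_\delta(s)=\delta^{-H}\big(F(s+\delta)-F(s)\big).
\]
Thus $K$ is the size of the modes that oscillate at scale $\delta$, and $\delta^{-H}=K^{1/2}$.

The letter $S$ denotes a nondegenerate compact interval with dyadic rational endpoints. For small $\delta$ it is a union of cells $[j\delta,(j+1)\delta]$, and $\Osc(f,\delta,S)$ is the sum of the oscillations of $f$ over these cells. Comparing adjacent cells gives
\begin{equation}\label{eq:osc-lower}
\int_{S\cap(S-\delta)}|f(s+\delta)-f(s)|\,ds\le2\delta\Osc(f,\delta,S).
\end{equation}
If $f$ is real and continuous, its graph over $S$ meets $\asymp\delta^{-1}(1+\Osc(f,\delta,S))$ grid squares of side $\delta$~\cite{falconer}. We say that $f$ has \emph{exact dimension} $d$ if its graph over every nondegenerate compact interval has lower and upper box dimension $d$. So $f$ has exact dimension $2-H$ as soon as
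\begin{equation}\label{eq:goal}
\delta^{H-1+\eps}\lesssim\Osc(f,\delta,S)\lesssim\delta^{H-1-\eps}
\qquad\text{for every }S\text{ and all small }\delta.
\end{equation}
The \emph{observables} of a slice are the following real functions: the density $|F|^2$ in all cases; every quadrature $\re(e^{i\theta}F)$ if there is no resonant integer; and $F$ itself if $\omega$ is odd and $g$ is real.

\section{Energy along Slices}\label{sec:energy}

This section proves the two halves of~\eqref{eq:goal} from collision counts. The first input is a list of mean value estimates. Parts (ii) and (iv) follow from theorems of Bourgain and Demeter~\cite{bd} and of Hua~\cite{hua}, and part (iii) is also Hua's.

\begin{lemma}[Moments from collisions]\label{lem:moments}
Let $B$ be $[N,2N)\cap\Z$ or its negative, let $|a_n|\le1$, and put $f(x,t)=\sum_{n\in B}a_ne(nx+t\omega(n))$. Let $Q$ be a compact rectangle.
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=*]
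\item If $\alpha>1$, then $\int_Q|f|^4\lesssim N^2$.
\item If $\alpha\ge2$, then $\int_Q|f|^6\lesssim N^{3+\eps}$.
\item If $\omega(\xi)=\xi^3$, then $\int_Q|f|^{10}\lesssim N^{6+\eps}$.
\item Let $\omega(\xi)=\sum_{j=0}^dc_j\xi^j$ with $d\ge2$, and let $c$ range over a bounded box $\mathcal C$. If $Q$ misses the line $t=0$, then $\int_{\mathcal C}\int_Q|f|^{2d+2}\lesssim N^{d+1+\eps}$.
\end{enumerate}
\end{lemma}

To transfer these bounds to slices, set
\[
m_p(N,S)=\|F_N\|_{L^p(S)}+N^{-\beta}\|F_N'\|_{L^p(S)} .
\]
By~\eqref{eq:wiener}, each of $NF_N$ and $N^{1-\beta}F_N'$ is a bounded multiple of a sum of two functions as in the lemma, and the map $(y,s)\mapsto(x,t)$ preserves area. Hence a bound $\int_Q|f|^p\lesssim N^{\kappa+\eps}$ makes $\sum_NN^{p-\kappa-2\eps}m_p(N,S)^p$ locally integrable in $y$. It follows that for almost every $y$,
\begin{equation}\label{eq:transfer}
m_p(N,S)\lesssim N^{\kappa/p-1+\eps}\qquad\text{for every }S.
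\end{equation}
In parts (i), (ii), and (iv) the exponent $\kappa/p-1$ equals $-1/2$. The next lemma shows that this square-root cancellation is needed only in $L^{2\beta}$ for the upper bound, and not in $L^\infty$.

\begin{lemma}[Averaged oscillation]\label{lem:upper}
Let $\Omega$ be an open interval and $p\ge\max(4,2\beta)$. Suppose that $m_p(N,S)\lesssim N^{-1/2+\eps}$ for every $S\subset\Omega$. Then for every such $S$ and every fixed $A$,
\[
\|D_\delta\|_{L^4(S)}\lesssim\delta^{-\eps},\qquad
\Osc\Big(F_0+\sum_{N<K^A}F_N,\ \delta,\ S\Big)\lesssim\delta^{H-1-\eps}.
\]
Suppose also that $\sup_S|F_N|\lesssim N^{-\sigma}$ for some $\sigma>0$, which is automatic if $p>2\beta$. Then $F$ is continuous on $S$ and $\Osc(F,\delta,S)\lesssim\delta^{H-1-\eps}$.
\end{lemma}

\begin{proof}
Applying the hypothesis on a slightly larger interval, we see that the increment of $F_N$ has $L^4(S)$ norm $\lesssim\min(1,(N/K)^\beta)N^{-1/2+\eps}$. Summing over $N$ gives the first claim.

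For an interval $I$, the fundamental theorem of calculus gives Gallagher's inequality~\cite{gallagher}
\begin{equation}\label{eq:gallagher}
\sup_I|F_N|^p\le\frac1{|I|}\int_I|F_N|^p+p\int_I|F_N|^{p-1}|F_N'| .
\end{equation}
With $I=S$ this yields, for any exponent $p\ge1$,
\begin{equation}\label{eq:sup}
\sup_S|F_N|\lesssim N^{\beta/p}\,m_p(N,S),
\end{equation}
which proves the assertion about $p>2\beta$. For $N\ge K$, sum~\eqref{eq:gallagher} over the cells and apply H\"older's inequality:
\[
\Osc(F_N,\delta,S)\lesssim\delta^{-1+1/p}\Big(\sum_I\sup_I|F_N|^p\Big)^{1/p}
\lesssim\delta^{-1}(N/K)^{\beta/p}N^{-1/2+\eps}\le\delta^{H-1}N^\eps .
\]
The last step uses $\beta/p\le1/2$. For $N<K$ we have $\Osc(F_N,\delta,S)\le\|F_N'\|_{L^1(S)}\lesssim N^{\beta-1/2+\eps}$, and $K^{\beta-1/2}=\delta^{H-1}$. Summing over $N<K^A$ proves the second claim. Finally, with $A=1/\sigma$ the remaining blocks sum uniformly to a function of size $O(1/K)$, whose oscillation sum is $O(\delta^{-1}/K)=O(\delta^{H-1})$.
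\end{proof}

For the lower bound we need the increments to carry energy on every segment and at every scale. The following statement is the analogue, along a line, of the strong law and the block equidistribution of~\cite{ataei}.

\begin{lemma}[Strong law for the increments]\label{lem:strong}
Let $\alpha>1$ and fix a family of slices. For almost every $y$ there are $\rho\in\R$ and numbers $a_\delta\asymp1$ and $b_\delta\in\mathbb{C}$, with $|b_\delta|\le a_\delta$, such that as $\delta\to0$,
\begin{equation}\label{eq:strong}
\begin{gathered}
\int\varphi\,|D_\delta|^2\,ds=a_\delta\int\varphi\,ds+o(1),\\
\int\varphi\,D_\delta^2\,ds=b_\delta\int\varphi(s)\,e(\rho s)\,ds+o(1)
\end{gathered}
\end{equation}
for every continuous $\varphi$ of compact support. If there is no resonant integer, then $b_\delta=0$.
\end{lemma}

The number $a_\delta$ is the diagonal term. It involves only $|\hat g(n)|^2$, and Wiener's theorem keeps it away from zero. The number $b_\delta$ records whether the increments prefer a direction in the complex plane, as they do for a real Airy wave. Even when they do, the roughness survives in the modulus.

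\begin{lemma}[Energy forces oscillation]\label{lem:lower}
Let $0<H<1$, and let $F$ be any continuous complex function on an open interval $\Omega$. Suppose that its increments $D_\delta$ satisfy~\eqref{eq:strong} for $\varphi$ supported in $\Omega$, with $|b_\delta|\le a_\delta\asymp1$, and that $\|D_\delta\|_{L^4(S)}\lesssim\delta^{-\eps}$ for every $S\subset\Omega$. Then
\[
\Osc(G,\delta,S)\gtrsim\delta^{H-1+\eps}\qquad\text{for every }S\subset\Omega\text{ and all small }\delta
\]
for $G=|F|^2$, for $G=F$ if $F$ is real, and for $G=\re(e^{i\theta}F)$ if $b_\delta=0$.
\end{lemma}

On horizontal slices $2\beta=2$, so the fourth moment suffices whatever the order of the dispersion.

\begin{theorem}[Profiles at fixed time]\label{thm:fixed}
Let $\omega$ have order $\alpha$.
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=*]
\item If $\alpha>1$, then for almost every $t$ the function $u(\cdot,t)$ is continuous and its observables have exact dimension $3/2$.
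\item If $0<\alpha<1$, then for every $t\ne0$ the function $u(\cdot,t)$ is continuous and $\Osc(u(\cdot,t),\delta,[0,1])\asymp\delta^{-\alpha/2}$. Hence the larger of the upper box dimensions of the graphs of $\re u(\cdot,t)$ and $\im u(\cdot,t)$ is $1+\alpha/2$.
\end{enumerate}
\end{theorem}

In part (ii) the continuity and the lower bound for the dimension go back to~\cite{es}. The matching upper bound is what we add.

\section{The Oblique Law}\label{sec:oblique}

On an oblique slice the mode $n$ has frequency of size $|n|^\alpha$, and Lemma~\ref{lem:upper} asks for square-root cancellation in $L^{2\alpha}$. On a single Airy line this would be a problem about sums of three cubes. The average over parallel lines adds the linear equation $n_1+n_2+n_3=n_4+n_5+n_6$ to the collision condition, and with that equation the count is known.

\begin{theorem}[Dimension along almost every line]\label{thm:oblique}
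Let $g$ be of bounded variation with a jump, and let $v\in\R$. Suppose that $\omega$ has order $\alpha\in(1,3)$, or that $\omega(\xi)=\xi^3$ and $\alpha=3$. Then for almost every $y$ the slice $s\mapsto u(y+vs,s)$ is continuous and its observables have exact dimension
\[
2-\frac1{2\alpha}.
\]
For each integer $\alpha\ge2$, the same holds on the half-lines $s>0$ and $s<0$ for almost every real polynomial $\omega$ of degree $\alpha$.
\end{theorem}

\begin{remark}[Real and imaginary parts]
The quantity estimated in~\cite{es,bppsv} is the larger of the upper box dimensions of the graphs of $\re F$ and $\im F$. It equals $2-1/(2\alpha)$ in every case of the theorem. Indeed, the proof bounds $\Osc(F,\delta,S)$ from above, and the oscillation of $|F|^2$ is at most a constant times the sum of those of $\re F$ and $\im F$.
\end{remark}

\begin{remark}[The large values]
There is no conflict with the exponent $3/4$ of~\cite{bppsv}. By~\eqref{eq:gallagher} and the fourth moment, a quadratic Weyl sum of length $N$ reaches the size $N^{3/4}$ on at most $O(N^{1+\eps})$ of the $N^2$ cells of length $N^{-2}$ in a typical unit segment. These cells limit the H\"older exponent, but their share of the box count is negligible.
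\end{remark}

For the Schr\"odinger equation the average over $y$ can be removed. Let $\Theta\subset\R$ be the set of jump points of the periodic function $g$, and define the countable set
\[
E_v=(\Theta+\Q+v\Q)\ \cup\ \tfrac12(\Theta+\Theta).
\]

\begin{theorem}[All but countably many lines]\label{thm:every}
Let $\omega(\xi)=\pm\xi^2$, $v\in\R$, and $y\notin E_v$. Then the slice $s\mapsto u(y+vs,s)$ is continuous, and its density and all its quadratures have exact dimension $7/4$.
\end{theorem}

The first part of $E_v$ removes the lines that may meet a revived jump at a rational time. The second part matters only for $v\in\Z$, when the modes $n$ and $-v-n$ have the same frequency along the line and may cancel. Some exceptions are necessary: for an odd datum, $u$ vanishes on the line $x=0$. Berry's special diagonals also come from cancellation within such pairs.

Both theorems are stable under smoother perturbations, so they pass to the nonlinear equations treated in~\cite{es}.

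\begin{corollary}[Nonlinear waves]\label{cor:nonlinear}
Let the datum on $\R/2\pi\Z$ be of bounded variation with a jump, and let $v\in\R$.
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=*]
\item Let $U$ solve $iU_t+U_{xx}\pm|U|^2U=0$. For all but countably many $y$, the density and all quadratures of $s\mapsto U(y+vs,s)$ have exact dimension $7/4$.
\item Let the datum be real and let $U$ solve $U_t+U_{xxx}+UU_x=0$. For almost every $y$, the function $s\mapsto U(y+vs,s)$ has exact dimension $11/6$.
\end{enumerate}
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The lower bounds of Erdo\u{g}an and Shakan are the true dimensions of the Schr\"odinger and Airy waves along typical oblique lines. A box count depends on the average size of a Weyl sum and on how rarely it is large, and collision counts control both. At fixed time the same reasoning gives the value $3/2$ for every order of dispersion above one.

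Three questions are not settled here. For a prescribed polynomial of degree $d\ge4$, such as $\xi^4$, our method needs square-root cancellation in $L^{2d}$ on oblique lines, which we have only after averaging the coefficients. For the Airy equation we do not know whether the exceptional lines in a given direction are countable. Finally, all our results concern box dimension, and they give no nontrivial lower bound for Hausdorff dimension.

\backmatter

\bmhead{Data availability}

This work uses no data.

\begin{appendices}

\section{Proofs}\label{app:proofs}

We use the following standard facts. The Fej\'er kernel $(\sin\pi s/\pi s)^2$ is bounded below on $[-\frac12,\frac12]$ and has spectrum $[-1,1]$. Hence for a bounded interval $Y$, real $\tau_j$, and summable $c_j$,
\begin{equation}\label{eq:fejer}
\int_Y\Big|\sum_jc_je(\tau_js)\Big|^2ds\lesssim\sum_{|\tau_j-\tau_{j'}|\le1}|c_jc_{j'}| .
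\end{equation}
For a sum $\sum e(\phi(n))$ over an interval of length at most $N$ there are three classical bounds~\cite{gk,vaughan}.
\begin{itemize}[leftmargin=*]
\item (Kusmin--Landau) If $\phi'$ is monotone and $\|\phi'\|\ge\eta$ throughout, the sum is $O(1/\eta)$.
\item (van der Corput) If $|\phi''|\asymp\eta$, the sum is $O(N\eta^{1/2}+\eta^{-1/2})$.
\item (Weyl) If $\phi(n)=tn^2+xn$ and $|t-p/q|\le q^{-2}$ with $(p,q)=1$, the sum is $O(N^{1+\eps}(q^{-1}+N^{-1}+qN^{-2})^{1/2})$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:moments} (Moments from collisions)]
We may assume that $N$ is large.

(i) Apply Parseval's identity in $x$ and~\eqref{eq:fejer} in $t$ to $f^2$. The integral is bounded by a constant times the number of quadruples $n,\ n+h,\ n+k,\ n+h+k$ in $B$ with
\[
|\omega(n+h+k)-\omega(n+h)-\omega(n+k)+\omega(n)|\le1 .
\]
The left side equals $|\int_0^h\!\int_0^k\omega''(n+a+b)\,da\,db|\asymp|hk|N^{\alpha-2}$. There are $O(N)$ pairs with $hk=0$, and $O(1+N^{2-\alpha}\log N)=O(N)$ pairs with $0<|hk|\lesssim N^{2-\alpha}$. Each allows at most $N$ values of $n$.

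(ii) The discrete restriction theorem of Bourgain and Demeter~\cite[Theorem~2.2]{bd} states the following in the plane. If $\gamma$ is a function on $[1,2]$ with $|\gamma''|\asymp1$ and $|\gamma'|,|\gamma'''|\lesssim1$, then the mean of
\[
\Big|\sum_{N\le n<2N}a_n\,e\big(Xn/N+T\gamma(n/N)\big)\Big|^6
\]
over any square of side at least $N^2$ is $\lesssim N^\eps(\sum|a_n|^2)^3$. The constant depends only on $\eps$ and the bounds on $\gamma$. Take $\gamma(\xi)=N^{-\alpha}\omega(\pm N\xi)$, $X=\pm Nx$, $T=N^\alpha t$, and a square of side $N^\alpha\ge N^2$. Then $t$ runs over a unit interval and $x$ over an interval of length $N^{\alpha-1}$. Periodicity in $x$ gives the claim.

(iii) It suffices to integrate over $\T^2$. There an even moment is a weighted count of solutions, so we may take $a_n=1$. Expanding $|f|^2$ and using the Cauchy--Schwarz inequality,
\[
|f|^4\le2N\sum_{|h|<N}\Big|\sum_{n,\,n+h\in B}e\big(t((n+h)^3-n^3)\big)\Big|^2
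=2N\sum_{h,k,n}e\big(3thk(2n+h+k)\big),
\]
where $n,\ n+h,\ n+k,\ n+h+k\in B$. Since $2n+h+k\ne0$, the integer $3hk(2n+h+k)$ vanishes for $O(N^2)$ triples. It takes any other value $O(N^\eps)$ times, by the divisor bound. Multiply by $|f|^6$ and integrate. At most $N^5$ sextuples in $B$ satisfy $n_1+n_2+n_3=n_4+n_5+n_6$, so by (ii),
\[
\int_{\T^2}|f|^{10}\lesssim N\Big(N^2\int_{\T^2}|f|^6+N^{5+\eps}\Big)\lesssim N^{6+\eps}.
\]

(iv) Fix $t,c_0,c_1$ and change variables from $(x,c_2,\dots,c_d)$ to $(x+tc_1,tc_2,\dots,tc_d)$. The Jacobian is $|t|^{d-1}\gtrsim1$ and the image is bounded. So the integral is at most a constant times the number of solutions in $B$ of
\[
n_1^j+\dots+n_{d+1}^j=m_1^j+\dots+m_{d+1}^j\qquad(1\le j\le d).
\]
This number is $O(N^{d+1+\eps})$, a classical case of Vinogradov's mean value theorem~\cite{hua,bdg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strong} (Strong law for the increments)]
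Write
\[
D_\delta(s)=\sum_nd_n\,e(\lambda_ns+\mu_ny),\qquad d_n=K^{1/2}\hat g(n)\big(e(\lambda_n\delta)-1\big),
\]
and put $a_\delta=\sum|d_n|^2$.

\emph{The mean.} By~\eqref{eq:wiener} and $\beta\ge1$,
\begin{equation}\label{eq:dn}
|d_n|\lesssim K^{-1/2}\min(1,K/\langle n\rangle),
\end{equation}
so $a_\delta\lesssim1$. Fix a small $c>0$. For $cK\le|n|<2cK$ and small $\delta$ we have $1\lesssim|\lambda_n|\delta\le\frac12$, so $|d_n|^2\gtrsim K^{-1}|n\hat g(n)|^2$. Wiener's theorem~\eqref{eq:wiener} now gives $a_\delta\gtrsim1$.

If $k_0$ is resonant, then $\rho=\lambda_n+\lambda_{k_0-n}$ and $\mu=\mu_n+\mu_{k_0-n}$ do not depend on $n$, and we put $b_\delta=e(\mu y)\sum_nd_nd_{k_0-n}$. Then $|b_\delta|\le a_\delta$. If there is no resonant integer, put $b_\delta=\rho=0$.

\emph{The variance on horizontal slices.} Here $D_\delta$ is periodic. The $k$th Fourier coefficients of $|D_\delta|^2$ and $D_\delta^2$ have the form $\sum_nc_ne(y\psi(n))$, where respectively
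\[
\begin{aligned}
c_n&=d_{n+k}\overline{d_n},&\qquad\psi(\xi)&=\omega(\xi+k)-\omega(\xi),\\
c_n&=d_nd_{k-n},&\qquad\psi(\xi)&=\omega(\xi)+\omega(k-\xi).
\end{aligned}
\]
The index $k=0$ in the first case and the resonant index in the second give $a_\delta$ and $b_\delta$. Fix any other $k$, and let $\eta=\min(1,\alpha-1)$. Then $|\psi'(\xi)|\gtrsim|\xi|^{\eta-1}$ for large $|\xi|$. In the first case, and in the second for odd $\omega$, this follows from the size of $\omega''$. In the second case it follows for even $\omega$ from $\psi'(\xi)=\omega'(\xi)+\omega'(\xi-k)$, and for polynomial $\omega$ from the fact that $\psi$ is a nonconstant polynomial.

Consequently an interval $I$ of length two contains $\psi(n)$ for $O(R^{1-\eta})$ integers $|n|\le R$, for every $R\ge1$. By~\eqref{eq:dn}, we get $\sum_{\psi(n)\in I}|c_n|\lesssim K^{-\eta}$ and $\sum_n|c_n|\lesssim1$. By~\eqref{eq:fejer}, the coefficient has mean square $O(K^{-\eta})$ over a bounded interval of $y$. This is summable over dyadic $\delta$, so almost everywhere all these coefficients tend to zero. Since $\|D_\delta\|_{L^2(\T)}$ is bounded, approximating the periodization of $\varphi$ uniformly by trigonometric polynomials proves~\eqref{eq:strong}.

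\emph{The variance on oblique slices.} Let $\varphi\in C_c^\infty(\R)$ and $\Phi(\tau)=\int\varphi(s)e(\tau s)\,ds$, a rapidly decreasing function. Then
\begin{equation}\label{eq:expand}
\begin{aligned}
\int\varphi\,|D_\delta|^2&=\sum_ke(ky)\sum_nd_{n+k}\overline{d_n}\,\Phi(\lambda_{n+k}-\lambda_n),\\
\int\varphi\,D_\delta^2&=\sum_ke(ky)\sum_nd_nd_{k-n}\,\Phi(\lambda_n+\lambda_{k-n}).
\end{aligned}
\end{equation}
Since $\sup_\tau\sum_n|\Phi(\tau\pm\lambda_n)|<\infty$, Schur's test shows that in each line the absolute values of all the terms sum to $O(a_\delta)=O(1)$. The index $k=0$ in the first line and the resonant index in the second give the main terms of~\eqref{eq:strong}. We claim that
\begin{equation}\label{eq:sparse}
\sup_{k\ne0}\sum_n|\Phi(\lambda_{n+k}-\lambda_n)|<\infty,\qquad
\sup_{k\text{ not resonant}}\ \sum_n|\Phi(\lambda_n+\lambda_{k-n})|<\infty .
\end{equation}
Granting this, every other inner sum in~\eqref{eq:expand} is $O(1/K)$ by~\eqref{eq:dn}, uniformly in $k$. Their squares therefore sum to $O(1/K)$. By Parseval's identity the errors in~\eqref{eq:strong} have mean square $O(1/K)$ over $y\in\T$, so they tend to zero almost everywhere along dyadic $\delta$. Apply this to a countable family of $\varphi$ that is uniformly dense among the continuous functions supported in $[-L,L]$, for each integer $L$. Then $D_\delta$ is bounded in $L^2_{\mathrm{loc}}$, and~\eqref{eq:strong} extends to all continuous $\varphi$ of compact support.

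It remains to prove~\eqref{eq:sparse}. Let $\lambda(\xi)=v\xi+\omega(\xi)$. Choose $n_0$ so that $|\lambda(\xi)|\ge|\xi|$ and $|\lambda'(\xi)|\ge\max(1,c|\xi|^{\alpha-1})$ for $|\xi|\ge n_0$, with some $c>0$. In the first sum, $O(1)$ terms have $|n|<n_0$ or $|n+k|<n_0$. The others are of three types.
\begin{itemize}[leftmargin=*]
\item If $n$ and $n+k$ have the same sign, then $|\lambda_{n+k}-\lambda_n|\gtrsim|n|^{\alpha-1}$ by monotonicity.
\item If they have opposite signs and $\lambda$ has opposite signs at $\pm\infty$, then $|\lambda_{n+k}-\lambda_n|\ge|n|$.
\item If they have opposite signs and $\lambda$ has the same sign at $\pm\infty$, then $\lambda'$ has opposite signs there. So $\lambda(\xi+k)-\lambda(\xi)$ has derivative of modulus at least $2$ on the interval of such $n$, and its values at integers are $2$-separated.
\end{itemize}
Each type contributes $O(1)$, uniformly in $k$.

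For odd $\omega$ the second sum reduces to the first, since $\lambda_n+\lambda_{k-n}=\lambda_n-\lambda_{n-k}$. If $\omega$ is even or a polynomial of even degree, then $|\lambda_n+\lambda_{k-n}|\ge|n|-O(1)$. Finally, let $\omega$ be a polynomial of odd degree $d$. The inequality $|n^d+m^d|\gtrsim|n+m|\max(|n|,|m|)^{d-1}$ gives $|\lambda_n+\lambda_{k-n}|\ge|n|$ for all $n$ once $|k|$ is large. For each of the finitely many remaining nonresonant $k$, the expression $\lambda_n+\lambda_{k-n}$ is a nonconstant polynomial in $n$, so the sum converges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower} (Energy forces oscillation)]
Fix a continuous $\varphi\ge0$, not identically zero, supported in the interior of $S$. Put $W_\delta(s)=\delta^{-H}(G(s+\delta)-G(s))$. It suffices to show that
\begin{equation}\label{eq:energy}
\liminf_{\delta\to0}\int\varphi\,W_\delta^2>0 .
\end{equation}
Indeed, $|W_\delta|\lesssim|D_\delta|$ on the support of $\varphi$. There H\"older's inequality $\|W_\delta\|_2^2\le\|W_\delta\|_1^{2/3}\|W_\delta\|_4^{4/3}$ turns~\eqref{eq:energy} into $\|W_\delta\|_1\gtrsim\delta^{2\eps}$, and~\eqref{eq:osc-lower} gives the lemma.

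If $G=F$ is real,~\eqref{eq:energy} is the first line of~\eqref{eq:strong}. Write $z\cdot w=\re(\bar zw)$, so that
\begin{equation}\label{eq:dot}
(z\cdot w)^2=\tfrac12|z|^2|w|^2+\tfrac12\re(\bar z^2w^2).
\end{equation}
This proves~\eqref{eq:energy} for the quadratures when $b_\delta=0$.

Let $G=|F|^2$. Replacing $F$ by $e(-\rho s/2)F$ preserves $G$ and replaces $D_\delta$ by $e(-\rho s/2)D_\delta+O(\delta^{1-H})$. So we may assume that $\rho=0$. The quadratic form $q_\delta(z)=\frac12a_\delta|z|^2+\frac12\re(b_\delta\bar z^2)$ on $\mathbb{C}=\R^2$ is nonnegative. By~\eqref{eq:strong} and~\eqref{eq:dot},
\begin{equation}\label{eq:form}
\int\chi\,(Z\cdot D_\delta)^2=\int\chi\,q_\delta(Z)+o(1)
\end{equation}
for every continuous $Z$ and every real $\chi\in C_c(\Omega)$. Now $W_\delta(s)=(F(s+\delta)+F(s))\cdot D_\delta(s)$ and $F$ is continuous, so
\[
\int\varphi\,W_\delta^2=4\int\varphi\,q_\delta(F)+o(1).
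\]

Suppose that~\eqref{eq:energy} fails. Along a subsequence, $a_\delta\to a>0$ and $q_\delta\to q$ with $\int\varphi\,q(F)=0$. On an open interval where $\varphi>0$, the function $F$ then takes values in the null space $V$ of $q$. Since $q$ has trace $a$, this space has dimension at most one. Take a continuous $\chi\ge0$ of integral one with compact support in that interval. For small $\delta$, the increment $D_\delta$ also lies in $V$ on the support of $\chi$. If $V=\{0\}$, then $a=\lim\int\chi|D_\delta|^2=0$. If $V=\R z$ with $|z|=1$, then $|D_\delta|^2=(z\cdot D_\delta)^2$ there, and~\eqref{eq:form} gives $a=q(z)=0$. Both cases contradict $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed} (Profiles at fixed time)]
(i) By Lemma~\ref{lem:moments}(i) and~\eqref{eq:transfer}, almost every horizontal slice satisfies the hypothesis of Lemma~\ref{lem:upper} with $p=4>2\beta$. So $F$ is continuous and obeys the upper bound in~\eqref{eq:goal}. Its observables, being locally Lipschitz functions of $F$, obey it too. Lemmas~\ref{lem:strong} and~\ref{lem:lower} give the lower bound.

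(ii) The block of $u(\cdot,t)$ is $F_N=h_N*dg$, where
\[
h_N(x)=\sum_{N\le|n|<2N}\frac{e(nx+t\omega(n))}{2\pi in}.
\]
The van der Corput and Kusmin--Landau bounds, with partial summation, give a constant $C$ such that
\[
|h_N(x)|+N^{-1}|h_N'(x)|\lesssim
\begin{cases}
N^{-\alpha/2}&\text{for all }x,\\
(N\|x\|)^{-1}&\text{if }\|x\|\ge CN^{\alpha-1}.
\end{cases}
\]
Hence $\|h_N'\|_{L^1(\T)}\lesssim N^{\alpha/2}$, which bounds the oscillation sum of every translate of $h_N$. We use this for $N<1/\delta$. For $N\ge1/\delta$, summing suprema over cells bounds the same quantity by a constant times
\[
N^{-\alpha/2}\Big(1+\frac{N^{\alpha-1}}{\delta}\Big)+\frac{\log(1/\delta)}{N\delta}.
\]
The total over all $N$ is $O(\delta^{-\alpha/2})$. Integrating against $|dg|$ proves the upper bound.

The uniform bounds on $h_N$ and $h_N'$ also give $|F(s+\delta)-F(s)|\lesssim\delta^{\alpha/2}$, and show that $F$ is continuous. By Parseval's identity and~\eqref{eq:wiener}, $\int_\T|F(s+\delta)-F(s)|^2ds\gtrsim\delta$. So $\int_\T|F(s+\delta)-F(s)|\,ds\gtrsim\delta^{1-\alpha/2}$, and~\eqref{eq:osc-lower}, applied on two periods, proves the lower bound.
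\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblique} (Dimension along almost every line)]
Here $\beta=\alpha$. We check both hypotheses of Lemma~\ref{lem:upper} for almost every $y$, using Lemma~\ref{lem:moments} and~\eqref{eq:transfer}.

For $1<\alpha<2$ take $p=4$, and for $2\le\alpha<3$ take $p=6$. In both cases $p>2\beta$.

For $\omega(\xi)=\xi^3$ take $p=6=2\beta$. The tenth moment gives $m_{10}(N,S)\lesssim N^{-2/5+\eps}$, so by~\eqref{eq:sup},
\[
\sup_S|F_N|\lesssim N^{3/10-2/5+\eps}=N^{-1/10+\eps}.
\]

For polynomials of degree $d$ take $p=2d+2>2\beta$, and let $\Omega$ be an open half-line with endpoint $0$. Expand $\lambda_n$ in powers of $n$. This writes $N^{1-d}F_N'$ as a combination, with weights bounded for $c\in\mathcal C$, of sums whose coefficients $a_n$ are bounded and independent of $c$. Part (iv) of Lemma~\ref{lem:moments} then gives~\eqref{eq:transfer} for almost every pair $(c,y)$, and Fubini's theorem applies.

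In every case Lemma~\ref{lem:upper} gives continuity, the $L^4$ bound on $D_\delta$, and the upper bound in~\eqref{eq:goal} for $F$ and hence for its observables. Lemmas~\ref{lem:strong} and~\ref{lem:lower} give the lower bound.
\end{proof}

On an individual line the blocks need not decay like a power of $N$, and we must sum the tail directly. The next lemma does so by rational approximation, in the manner of~\cite{ao,oc}. It uses the theorem of Arkhipov and Oskolkov~\cite{ao} that $\sum_{0<|n|\le L}e(nx+n^2t)/n$ is bounded uniformly in $L$, $x$, and $t$.

\begin{lemma}[Tails of the Schr\"odinger kernel]\label{lem:tail}
Let $h_N(x,t)=\sum_{N\le|n|<2N}e(nx+n^2t)/(2\pi in)$. Let $q_M(x,t)$ be the least integer $q\ge1$ with $\|qx\|\le8M^{-1/4}$ and $\|qt\|\le8M^{-1/4}$. Then for $2\le M\le M'$, with an absolute constant,
\[
\Big|\sum_{M\le N\le M'}h_N(x,t)\Big|\lesssim M^{-1/10}+q_M(x,t)^{-1/2}.
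\]
\end{lemma}

\begin{proof}
Let $p_j/r_j$ be the continued fraction convergents of $t$. If $t$ is rational, let the denominator after the last one be $\infty$. Then $r_0=1$, $r_{j+2}\ge2r_j$, and $|t-p_j/r_j|\le1/(r_jr_{j+1})$.

If some $r_j$ lies in $[N^{1/4},N^{3/2}]$, then Weyl's bound and partial summation give $|h_N|\lesssim N^{-1/10}$. These $N$ contribute $O(M^{-1/10})$.

Every other $N$ satisfies $r_j^4<N<r_{j+1}^{2/3}$ for a unique $j$. For a given $j$, such $N$ in $[M,M']$ form a run $N_1\le N\le N_2$, which we assume nonempty. Put $r=r_j$ and $\tau=t-p_j/r$, so that $|\tau|\le N_2^{-3/2}$ and $\|rt\|\le M^{-3/2}$. Expand $e(p_jn^2/r)=\sum_{l\bmod r}G_l\,e(ln/r)$, where the normalized Gauss sums satisfy $|G_l|\le(2/r)^{1/2}$. The run contributes
\[
\sum_{l\bmod r}G_l\,k(x+l/r),\qquad
k(z)=\sum_{N_1\le|n|<2N_2}\frac{e(nz+n^2\tau)}{2\pi in}.
\]
We have $|k|\lesssim1$ by the Arkhipov--Oskolkov theorem. Moreover $|2n\tau|\le4N_1^{-1/2}$ in this range. So the Kusmin--Landau bound and partial summation give $|k(z)|\lesssim N_1^{-1/2}$ when $\|z\|\ge8N_1^{-1/2}$.

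Since $r<N_1^{1/4}$, only $O(1)$ residues $l$ have $\|x+l/r\|<8N_1^{-1/2}$. If there is one, then $\|rx\|\le8M^{-1/4}$, and so $r\ge q_M(x,t)$. The run therefore contributes $O(N_1^{-1/4})$, plus a term $O(r_j^{-1/2})$ that occurs only if $r_j\ge q_M(x,t)$. Different runs have different $N_1\ge M$, and the $r_j$ grow geometrically. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every} (All but countably many lines)]
By complex conjugation we may take $\omega(\xi)=\xi^2$. Then $\lambda_n=n^2+vn$, $\beta=2$, $H=1/4$, and $K=\delta^{-1/2}$.

\emph{The fourth moment.} We count quadruples in $B=\pm[N,2N)\cap\Z$ with $|\lambda_{n_1}+\lambda_{n_2}-\lambda_{n_3}-\lambda_{n_4}|\le1$. Put $h=n_1-n_3$, $k=n_4-n_2$, $X=n_1+n_3$, and $Y=n_2+n_4$. The condition reads
\[
|h(X+v)-k(Y+v)|\le1 .
\]
For large $N$, if $hk=0$ then $h=k=0$, which gives $N^2$ quadruples. If $hk\ne0$, the integer $hX-kY$ has at most three possible values. Each is attained by $O(1+N\gcd(h,k)/\max(|h|,|k|))$ pairs $(X,Y)$. This is the same sparsity in the greatest common divisor that bounds the variance in~\cite{ataei}. Since $k^{-1}\sum_{h=1}^k\gcd(h,k)$ is at most the number of divisors of $k$, the total is $O(N^2\log N)$. By~\eqref{eq:fejer}, $m_4(N,S)\lesssim N^{-1/2+\eps}$ for every $y$. So the first part of Lemma~\ref{lem:upper} applies with $p=4$.

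\emph{Continuity.} We have $F_N(s)=\int_\T h_N(y+vs-\theta,s)\,dg(\theta)$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:tail}
\Big|\sum_{M\le N\le M'}F_N(s)\Big|\lesssim M^{-1/10}+\int_\T q_M(y+vs-\theta,s)^{-1/2}\,|dg|(\theta).
\end{equation}
The set of $\theta$ with $y-\theta\in\Q+v\Q$ is countable. It misses $\Theta$ because $y\notin E_v$, so it is $|dg|$-null. For any other $\theta$ the compact segment $\{(y+vs-\theta,s):s\in S\}$ misses $\Q^2$, and hence has positive distance from each lattice $q^{-1}\Z^2$. Thus $q_M\to\infty$ uniformly on it. By dominated convergence, $\sum F_N$ converges uniformly on $S$.

\emph{The upper bound.} Take $M=\delta^{-20}=K^{40}$. The blocks $N<M$ are covered by Lemma~\ref{lem:upper}. For a cell $I$, let $q_I$ be the least denominator of a rational within $\delta$ of $I$. Since $8M^{-1/4}\le\delta$, we have $q_M(x,s)\ge q_I$ for all $x$ and all $s\in I$. There are $O(q)$ cells in $S$ with $q_I=q$. By~\eqref{eq:tail}, the sum of the blocks $N\ge M$ has oscillation sum at most a constant times
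\[
1+\sum_Iq_I^{-1/2}\lesssim\sum_{q\le\delta^{-1/2}}q^{1/2}+\delta^{-1}\delta^{1/4}\lesssim\delta^{-3/4}.
\]
Hence $\Osc(F,\delta,S)\lesssim\delta^{H-1-\eps}$.

\emph{The strong law.} We prove~\eqref{eq:strong} for this $y$, with $b_\delta=0$. As before, it suffices to treat smooth $\varphi$ and to use~\eqref{eq:expand}. Since $\sum_{n,m}|\Phi(\lambda_n+\lambda_m)|<\infty$, the bound~\eqref{eq:dn} gives $\int\varphi D_\delta^2=O(1/K)$. Next,
\[
\int\varphi\,|D_\delta|^2=\sum_{n,m}d_n\overline{d_m}\,e((n-m)y)\,\Phi\big((n-m)(n+m+v)\big).
\]
The diagonal gives $a_\delta\int\varphi$. Where the argument of $\Phi$ is nonzero its modulus is $\gtrsim\langle n-m\rangle\langle n+m\rangle$, so those terms total $O(1/K)$. This finishes the case $v\notin\Z$.

For $v\in\Z$ there remain the pairs $m=-v-n$, for which $\lambda_m=\lambda_n=-nm$. Apart from finitely many terms of size $O(1/K)$, they contribute
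\[
-\frac{\Phi(0)}{K}\sum_nw(\delta\lambda_n)\,z_n,\qquad w(\tau)=\frac{\sin^2\pi\tau}{\pi^2\tau},
\]
where
\[
z_n=\iint_{\T^2}e\big(n(2y-\theta-\theta')\big)\,e\big(v(y-\theta')\big)\,dg(\theta)\,d\bar g(\theta').
\]
The $z_n$ are bounded. Since $2y\notin\Theta+\Theta$, the set where $\theta+\theta'=2y$ in $\T$ is null for $|dg|\times|dg|$. By dominated convergence, $\sum_{n=1}^Lz_{\pm n}=o(L)$. Fix $R\ge1$. The function $w$ is smooth, so on $|n|\le RK$ the sequence $w(\delta\lambda_n)$ has size and total variation $O_R(1)$. By partial summation these $n$ contribute $o(1)$. The remaining $n$ contribute $O(\sum_{|n|>RK}K/n^2)=O(1/R)$. Letting $R\to\infty$ proves~\eqref{eq:strong}.

Lemma~\ref{lem:lower} now gives the lower bound in~\eqref{eq:goal} for the density and all quadratures.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonlinear} (Nonlinear waves)]
In part (ii) we may assume that the datum has mean zero, because the Galilean symmetry only changes $v$ and adds a constant to $U$. The datum $U_0$ lies in $H^r$ for all $r<1/2$. For such data we use two facts recorded in~\cite[Section~1]{es}, which derive from the smoothing estimates of~\cite{egt,et}. For the cubic Schr\"odinger equation there is a real constant $P$ such that $e^{-iPt}U-e^{it\partial_x^2}U_0$ is locally H\"older in $(x,t)$ of every order below $1/2$. For the Korteweg--de Vries equation, $U-e^{-t\partial_x^3}U_0$ is locally H\"older of every order below $1/3$; in this case put $P=0$.

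Rescale $x$ and $t$ by $2\pi$. A slice of $U$ is then $e(Ps)(F+R)$. Here $F$ is a linear slice for $\omega=-\xi^2$ or $\omega=\xi^3$, and $R$ is locally H\"older of some order $\gamma>H$, since $H=1/4$ or $H=1/6$ respectively. Adding $R$ changes $D_\delta$ locally uniformly by $O(\delta^{\gamma-H})$, and changes oscillation sums by $O(\delta^{\gamma-1})$. So it preserves~\eqref{eq:strong}, the $L^4$ bound, and the upper bound in~\eqref{eq:goal}. In part (i), where $b_\delta=0$, multiplication by $e(Ps)$ preserves them as well. These three properties were established for $F$ in the proofs of Theorems~\ref{thm:every} and~\ref{thm:oblique}, and Lemma~\ref{lem:lower} completes the proof.
\end{proof}

\end{appendices}

\end{document}
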